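\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rico}{\mathrm{Ric}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CPIC}{C_{PIC}}
\newcommand{\CPICone}{C_{PIC1}}
\newcommand{\CPICtwo}{C_{PIC2}}
\newcommand{\dt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}

\title{A short construction of pinching cones for\\ positive isotropic curvature in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

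\maketitle

\begin{abstract}
We give a short proof of the pinching estimate for positive isotropic curvature in dimension
eight, and hence of Cho's classification theorems for compact manifolds and ancient solutions in
that dimension. In the first family of pinching cones, a linear inequality replaces the square-root
condition of earlier constructions. In the second family, the boundary equation itself bounds the
only unfavourable term, through a lemma that also glues the two families. The invariance of all the
cones comes down to the positivity of three explicit quadratic polynomials in one variable.
\end{abstract}

\section{Introduction}

Extend the inner product $(\cdot,\cdot)$ of $\mathbb R^n$, and all tensors, complex multilinearly,
and put $|z|^2=(z,\bar z)$. For a symmetric bilinear form $R$ on $\Lambda^2\mathbb R^n$ write
$R[\varphi]=R(\varphi,\bar\varphi)$, so that $R[z\wedge w]=R(z,w,\bar z,\bar w)$. One says that
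$R$ is \emph{weakly PIC} if
\[
    R[z\wedge w]\ge0\qquad\text{whenever}\quad (z,z)=(z,w)=(w,w)=0.
\]
Such two-forms $z\wedge w$ are called \emph{isotropic}. It is \emph{weakly PIC$_1$} if the
inequality holds whenever $(z,z)=(z,w)=0$, and \emph{weakly PIC$_2$} if it holds for all
$z,w\in\mathbb C^n$. We reserve the term \emph{curvature operator} for forms satisfying the first
Bianchi identity, and denote the three resulting cones of curvature operators by $\CPIC$,
$\CPICone$ and $\CPICtwo$. A manifold has \emph{positive isotropic curvature} if its curvature lies
in the interior of $\CPIC$. A Ricci flow is \emph{uniformly PIC} if $\Scal(R)>0$ and
$R-\theta\,\Scal(R)\,\id\owedge\id\in\CPIC$ at all points and times, for a fixed $\theta>0$.

Positive isotropic curvature goes back to Micallef--Moore \cite{MM}. The Ricci flow preserves it, by
work of Hamilton \cite{Hamilton}, Brendle--Schoen \cite{BS} and Nguyen \cite{Nguyen}. Brendle
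\cite{Brendle} developed a Ricci flow with surgery for this condition. Its algebraic input is a
family of cones, invariant under the Hamilton ODE $\dt R=Q(R)$, that leads from $\CPIC$ to
$\CPICone$. Such families were constructed by Brendle for $n\ge12$, by Chen \cite{Chen} for
$9\le n\le11$, by Cho \cite{Cho} for $n=8$, and by Brendle--Tsiamis \cite{BT} for all $n\ge5$.
We give a simpler construction for $n=8$, and with it a new proof of the two main theorems of
\cite{Cho}.

\begin{theorem}\label{thm:main1}
A complete, noncompact, $\kappa$-noncollapsed, uniformly PIC ancient Ricci flow of dimension $8$ has
bounded curvature. It is isometric to the Bryant soliton or to a quotient of the shrinking round
cylinder $S^7\times\mathbb R$ by standard isometries.
\end{theorem}

\begin{theorem}\label{thm:main2}
A compact $8$-manifold with positive isotropic curvature that contains no nontrivial incompressible
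$7$-dimensional space form is diffeomorphic to a connected sum of finitely many quotients of $S^8$
and $S^7\times\mathbb R$ by standard isometries.
\end{theorem}

The cones are constructed in full below, starting from the B\"ohm--Wilking formula. No estimate from
\cite{Chen,Cho,BT} is used. To pass from the cones to the theorems we quote the same general
Ricci flow results as \cite{Cho}; they are stated in Section \ref{sec:overview}. Other dimensions
are not treated here.

\paragraph{Outline of the construction and relation to earlier work.}
We keep Brendle's scheme of two glued families. The auxiliary tensor $T$ in the first family and
the cancellation of $\Ric\owedge\Ric$ in the second are also his ideas. The endpoint $b=\frac1{24}$
of the first family and a scalar curvature term in the second appear in \cite{BT}. The
simplifications are as follows.
\begin{enumerate}
    \item[(a)] In \cite{Chen,Cho,BT} the difference $\Ric_{22}-\Ric_{11}$ is bounded by a square
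    root involving $T$. Invariance then rests on several auxiliary functions and their
    monotonicity \cite{Chen,Cho}, or on a cubic inequality and a three-variable quartic
    inequality \cite[Lemma~3.2]{BT}. We impose a linear bound instead, and show that it is preserved
    by completing a square. The Ricci condition becomes plain two-nonnegativity, and both families
    use the same B\"ohm--Wilking maps.
    \item[(b)] Brendle--Tsiamis show that equality in the second family cannot occur near the
    isotropic planes. We use the equality in a related way, to bound the one bad term in the
    derivative directly; see \eqref{eq:badterm}. The Ricci eigenvalue estimate
    \cite[Lemma~A.1]{Brendle}, on which \cite{Chen,Cho} rely, is not needed.
    \item[(c)] The gluing, as in \cite{Cho,BT}, comes from adding frame inequalities. Here it is
    an immediate consequence of Lemma \ref{lem:defect}, which is already needed for (b).
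\end{enumerate}

Section \ref{sec:prelim} contains the algebraic preliminaries. In Section \ref{sec:overview} we
define the cones, state their properties and deduce Theorems \ref{thm:main1} and \ref{thm:main2}.
Sections \ref{sec:proof1}--\ref{sec:proof3} prove those properties.

\paragraph{AI disclosure.}
This note was written by an AI system. No computer calculation enters the proofs.

\section{Preliminaries}\label{sec:prelim}

From now on $n=8$ unless stated otherwise. Our conventions are those of \cite{Brendle}:
$R_{ijij}$ is a sectional curvature, $Q(R)=R^2+R^\#$, $I=\frac12\id\owedge\id$, and
\begin{gather*}
    (R^2)_{ijkl}=\sum_{p,q}R_{ijpq}R_{klpq},\qquad
    (R^\#)_{ijkl}=2\sum_{p,q}(R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}),\\
    (A\owedge B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik},\qquad
    (R*H)_{ik}=\sum_{p,q}R_{ipkq}H_{pq}.
\end{gather*}
The Ricci tensor is \emph{two-nonnegative} if $\Ric_{11}+\Ric_{22}\ge0$ for all orthonormal
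$e_1,e_2$. Equivalently, $\Ric(z,\bar z)\ge0$ whenever $(z,z)=0$.

\subsection{The B\"ohm--Wilking transformation}

For $0<b\le\frac1{24}$ put $a=b+3b^2$, so that $a\le\frac3{64}$. Given a curvature operator $S$,
write $\Ric$, $\Rico$ and $\sigma$ for its Ricci tensor, trace-free Ricci tensor and scalar
curvature. The map
\[
    l_b(S)=S+b\,\Ric\owedge\id+\tfrac18(a-b)\,\sigma\,\id\owedge\id
\]
fixes the Weyl part, multiplies $\Rico$ by $1+6b$, and multiplies $\sigma$ by $1+14a$. By
B\"ohm--Wilking \cite{BW} (see \cite[\S2]{Brendle} for this normalization), if $R=l_b(S)$ solves
$\dt R=Q(R)$, then $\dt S=Q(S)+D$, where
\begin{equation}\label{eq:D}
    D=2a\,\Ric\owedge\Ric+2b^2\,\Rico^2\owedge\id
    +\frac{b^2(1+4b)(1-6b)}{4(1+14a)}\,|\Rico|^2\,\id\owedge\id .
\end{equation}
The last two terms are nonnegative forms on $\Lambda^2\mathbb R^8$. Taking traces gives
\begin{align}
    \dt\Ric&=2S*\Ric-4b\,\Ric^2+(b+3a)\,\sigma\,\Ric
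        +b^2\bigl(c_1|\Rico|^2+\tfrac3{16}\sigma^2\bigr)\id,
        &c_1&=\frac{11+42b}{2+28a}\ge\frac{15}4,\label{eq:ric}\\
    \dt\sigma&=\tfrac14(1+14a)\,\sigma^2+c_2|\Rico|^2,
        &c_2&=\frac{2+24a}{1+14a}\ge\frac95.\label{eq:scal}
\end{align}
The two lower bounds amount to $126b+630b^2\le7$ and $6a\le1$.

\subsection{Consequences of weakly PIC}

Let $U$ be weakly PIC, with or without the Bianchi identity, and put $K_{ij}=U_{ijij}$ in an
orthonormal basis. Averaging over the forms $(e_j+ie_k)\wedge(e_p\pm ie_q)$ gives
\begin{equation}\label{eq:four}
    K_{jp}+K_{jq}+K_{kp}+K_{kq}\ge0\qquad(j,k,p,q\text{ distinct}).
\end{equation}
Summing these inequalities, we see that $\sum_{j,k\in J}K_{jk}\ge0$ whenever $|J|\ge4$, and that
\begin{equation}\label{eq:traces}
    \Scal(U)\ge0,\qquad \Scal(U)\ge2\,\Ric(U)_{kk},\qquad \sum_{p\ge3}(K_{1p}+K_{2p})\ge0 .
\end{equation}
If $U\in\CPIC$ has zero scalar curvature, the second inequality forces $\Ric(U)=0$. The third then
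makes all sectional curvatures nonpositive, hence zero, so $U=0$. Therefore the slices
$\{U\in\CPIC:\Scal(U)\le c\}$ are compact.

Call $(z,w)$ a \emph{normalized pair} if
\[
    (z,z)=(z,w)=(\bar z,w)=0,\qquad |z|=1,\qquad (w,w)=1 .
\]
In a suitable orthonormal basis this means $z=(e_1+ie_2)/\sqrt2$ and $w=\alpha e_3+i\beta e_4$,
with $\alpha,\beta\ge0$ and $\alpha^2-\beta^2=1$. In particular $|w|\ge1$.

\begin{lemma}\label{lem:defect}
Let $S\in\CPIC$ have two-nonnegative Ricci tensor, and let $(z,w)$ be a normalized pair. Put
$\rho=\Ric(z,\bar z)$ and $X=(\Ric\owedge\id)[z\wedge w]=\rho|w|^2+\Ric(w,\bar w)$. Then $X\ge0$,
and
\[
    S[z\wedge w]\ge-\frac{8\rho+\sigma}{48},\qquad\qquad
    S[z\wedge w]+\frac X{42}\ge-\frac{16\rho+\sigma}{84}.
\]
\end{lemma}

\begin{proof}
In the basis above, $\Ric(w,\bar w)=\Ric_{33}+\beta^2(\Ric_{33}+\Ric_{44})$. Hence
$X\ge\rho+\Ric_{33}\ge0$.

Put $u=S[z\wedge w]$, $K_{ij}=S_{ijij}$, and $M_p=S[z\wedge e_p]=\frac12(K_{1p}+K_{2p})$ for
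$p\ge3$. Averaging over the isotropic forms $z\wedge(w\pm ie_p)$ gives $M_p\ge-u$ for $p\ge5$.
Moreover $M_3+M_4\ge0$, and
\[
    2u=M_3-M_4+(\alpha-\beta)^2(M_3+M_4)+2\alpha\beta\,S[z\wedge(e_3+ie_4)]\ge M_3-M_4 .
\]
By \eqref{eq:four}, $K_{12}+M_3+M_p+K_{3p}\ge0$ for $p\ge4$. Since $\rho=K_{12}+\sum_{p\ge3}M_p$
and $\Ric_{33}=2M_3+\sum_{p\ge4}K_{3p}$, we obtain
\begin{align*}
    5\rho+\Ric_{33}&=\sum_{p\ge4}(K_{12}+M_3+M_p+K_{3p})+3(M_3+M_4)+(M_4-M_3)+4\sum_{p\ge5}M_p
        \ge-18u,\\
    \sigma-2\rho-2\,\Ric_{33}&=\sum_{p,q\ge4}K_{pq}+2(M_4-M_3)+2\sum_{p\ge5}M_p\ge-12u .
\end{align*}
Adding twice the first line to the second gives $8\rho+\sigma\ge-48u$. Adding four times the first
line to the second gives $16\rho+\sigma+2X\ge-84u$.
\end{proof}

\subsection{The second variation}

The next two lemmas are known and hold in every dimension. The first is Wilking's argument
\cite{Wilking}, and the second is \cite[Proposition~A.8]{Brendle}. We include the proofs.

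\begin{lemma}\label{lem:wilking}
Let a curvature operator be written as $S=U+T$, where $U$ is weakly PIC and $T\ge0$. If
$U[\varphi]=0$ for an isotropic $\varphi$, then $S^\#[\varphi]\ge0$.
\end{lemma}

\begin{proof}
Identify $\Lambda^2\mathbb C^n$ with $\mathfrak{so}(n,\mathbb C)$, and let $Y$ be any element. The
function $t\mapsto U[\mathrm{Ad}_{\exp(tY)}\varphi]$ is nonnegative on $\mathbb C$ and vanishes at
$0$. Its Laplacian at $0$ is $4U[\ad_\varphi Y]$. So $U$, and hence $S$, is nonnegative on the image
$L$ of $\ad_\varphi$. Being real, $S$ is nonnegative on $\bar L$ too. The operator
$P=\ad_\varphi^*\,S\,\ad_\varphi$ is thus nonnegative, and its image lies in $\bar L$ because
$\ad_\varphi^*=-\ad_{\bar\varphi}$. It follows that $\operatorname{tr}(SP)\ge0$. By the Lie
algebraic description of $\#$, the number $S^\#[\varphi]$ is a positive multiple of
$-\operatorname{tr}(\ad_\varphi S\,\ad_{\bar\varphi}S)=\operatorname{tr}(SP)$.
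\end{proof}

\begin{lemma}\label{lem:reaction}
Let $S$ be a curvature operator and $H$ a symmetric two-tensor such that
\begin{equation}\label{eq:Z}
    Z(z,w):=S[z\wedge w]+|(w,w)|\,H(z,\bar z)\ge0\qquad\text{whenever}\quad(z,z)=(z,w)=0 .
\end{equation}
If $Z(z,w)=0$ at a normalized pair, then
\[
    \bigl(Q(S)+H\owedge H\bigr)[z\wedge w]+2(S*H)(z,\bar z)\ge2H(z,\bar z)^2|w|^2 .
\]
\end{lemma}

\begin{proof}
Extend $S$ to a curvature operator $\hat S$ on $\mathbb Re_0\oplus\mathbb R^n$ by
$\hat S_{0i0j}=H_{ij}$ and $\hat S_{0ijk}=0$. Every isotropic two-form of the larger space can be
written as $z'\wedge(w'+ce_0)$ with $z',w'\in\mathbb C^n$ and $c^2=-(w',w')$, and $\hat S$ takes the
value $Z(z',w')$ on it. So $\hat S$ is weakly PIC, and Lemma \ref{lem:wilking} gives
\[
    0\le\hat S^\#[z\wedge(w+ie_0)]=(S^\#+H\owedge H)[z\wedge w]+2(S*H)(z,\bar z).
\]
Next, $Z(z,w+t\bar w)$ has a minimum at $t=0\in\mathbb C$, so
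$S(z,\bar w,\bar z,\bar w)=-H(z,\bar z)|w|^2$. As $z$ and $\bar w/|w|$ are orthonormal for the
Hermitian product, it follows that
\[
    S^2[z\wedge w]=\sum_{p,q}|S(e_p,e_q,\bar z,\bar w)|^2\ge2H(z,\bar z)^2|w|^2 .
\]
Add the two inequalities.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

A closed convex cone $C$ is \emph{transversally invariant} if, for each nonzero $R\in C$, the
operator $Q(R)$ lies in the interior of the tangent cone of $C$ at $R$.

\subsection{The first family of pinching cones}

\begin{definition}\label{def:first}
Let $0<b\le\frac1{24}$ and $\eta=\frac52b$. The cone $C(b)$ consists of the operators $l_b(S)$ for
which some symmetric bilinear form $T$ on $\Lambda^2\mathbb R^8$ satisfies:
\begin{enumerate}
    \item[(1)] $T\ge0$;
    \item[(2)] $S-T$ is weakly PIC;
    \item[(3)] $\Ric(S)$ is two-nonnegative;
    \item[(4)] in every orthonormal basis,
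    \[
        G:=\sum_{p\ge3}(T_{1p1p}+T_{2p2p})-\eta\bigl(\Ric(S)_{22}-\Ric(S)_{11}\bigr)
        +\eta^2\,\Scal(S)\ge0 .
    \]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:first}
The cone $C(b)$ is transversally invariant for $0<b\le\frac1{24}$.
\end{theorem}

\subsection{The second family of pinching cones}

\begin{definition}\label{def:second}
Let $0<b\le\frac1{64}$ and $s=\sqrt{2a}$. The cone $\tilde C(b)$ consists of those
$R\in C(\frac1{24})$ for which \eqref{eq:Z} holds with
\[
    S=l_b^{-1}(R),\qquad H=s\bigl(\Ric(S)+2b\,\Scal(S)\,\id\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:second}
The cone $\tilde C(b)$ is transversally invariant for $0<b\le\frac1{64}$.
\end{theorem}

Since $Z(z,w)$ is homogeneous in each variable and $Z(z,w+cz)=Z(z,w)$, it is enough to impose
\eqref{eq:Z} when $|z|=|w|=1$ and $(\bar z,w)=0$. Thus both definitions consist of a compact family
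of linear inequalities in $(S,T)$, depending continuously on $b$. Call $R$ \emph{strictly feasible}
if all of them are strict for some $T$. Such an $R$ is interior to the cone, and remains so for
nearby $b$.

This gives the criterion we shall use for transversal invariance: \emph{it suffices to choose
$\dt T$ so that every inequality which holds with equality at $(S,T)$ has positive derivative.}
Indeed, compactness then makes $R+\varepsilon Q(R)$ strictly feasible for all small $\varepsilon>0$.

\subsection{Gluing the two families}

\begin{theorem}\label{thm:gluing}
$\tilde C(\frac1{64})=C(\frac1{24})$.
\end{theorem}

Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:gluing} are proved in Sections
\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}. We first draw their consequences. Put
$b_\infty=\frac1{24}+\frac1{64}$. Let $\hat C(b)=C(b)$ for $0<b\le\frac1{24}$, and
$\hat C(b)=\tilde C(b_\infty-b)$ for $\frac1{24}\le b<b_\infty$.

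\begin{proposition}\label{prop:family}
The $\hat C(b)$ form a continuous family of closed, convex, $O(8)$-invariant, transversally
invariant cones. Each contains $I$ in its interior, and its nonzero elements have positive scalar
curvature. Moreover:
\begin{enumerate}
    \item[(i)] \emph{(Entry.)} For each $\theta>0$ there is $b_0>0$ with the following property. If
    $N\ge0$, $\Scal(R)\ge0$, $R-\theta\,\Scal(R)\,\id\owedge\id\in\CPIC$, and
    $\Ric(R)_{11}+\Ric(R)_{22}\ge\theta\,\Scal(R)-N$ for all orthonormal pairs, then
    $R+N\,\id\owedge\id\in\hat C(b_0)$.
    \item[(ii)] \emph{(Pinching.)} There is a constant $c$ such that
    $R+c\sqrt b\,\Scal(R)\,I\in\CPICone$ for all $0<b\le\frac1{64}$ and $R\in\hat C(b_\infty-b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Convexity and $O(8)$-invariance are clear. Conditions (1) and (2) give $S\in\CPIC$ and
$0\le\Scal(T)\le\Scal(S)$, so $\Scal(R)$ controls the norms of $S$ and $T$. Hence nonzero elements
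have positive scalar curvature, and the graph of each family is closed. The operator $I$ is
strictly feasible, with $T=S/2$. By linearity, so is $R+\varepsilon I$ for every $R$ in the cone
and every $\varepsilon>0$. Thus $R+\varepsilon I$ lies in all nearby cones. Together with the closed
graph, this proves that each family is continuous. The two families match by Theorem
\ref{thm:gluing}, and they are transversally invariant by Theorems \ref{thm:first} and
\ref{thm:second}.

For (i) we may assume $\theta\le1$ and, after scaling, $\Scal(R)+N=1$; if this sum is zero, then
$R=0$. The operator $R'=R+N\,\id\owedge\id$ lies in a fixed compact set and satisfies
$R'-2\theta I\in\CPIC$ and $\Ric(R')_{11}+\Ric(R')_{22}\ge\theta$. As $b\to0$ we have $\eta\to0$
and $l_b^{-1}(R')\to R'$ uniformly. So (1)--(4) hold with $T=\theta I$ once $b$ is small.

For (ii), scale $R\in\tilde C(b)$ so that $\Scal(R)=1$. Then $R$ lies in a fixed compact subset of
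$C(\frac1{24})$, so $S-R=O(b)$ and $H=O(\sqrt b)$ uniformly. Now apply \eqref{eq:Z}.
\end{proof}

\paragraph{Derivation of Theorem \ref{thm:main1}.}
The following facts are known for a complete ancient Ricci flow of dimension $n\ge5$.
\begin{enumerate}
    \item[(A1)] If it is uniformly PIC, then $\Ric_{11}+\Ric_{22}\ge\delta\,\Scal$ for some
    $\delta>0$ \cite[Proposition~3.1]{ChoLi}.
    \item[(A2)] Let a family of cones over a compact interval have the properties listed before (i)
    in Proposition \ref{prop:family}. If the curvature lies in the first cone at all points and
    times, then it lies in the last \cite[Theorem~3.3]{ChoLi}.
    \item[(A3)] If it is weakly PIC$_1$, then it is weakly PIC$_2$ \cite[Proposition~6.2]{LiNi}.
    \item[(A4)] If it is noncompact, $\kappa$-noncollapsed, uniformly PIC and weakly PIC$_2$, then
    it has bounded curvature \cite[Proposition~5.6]{ChoLi}, and it is the Bryant soliton or a
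    quotient of the shrinking round cylinder \cite{BN}, \cite[Theorem~5.7]{ChoLi}.
\end{enumerate}
By (A1) and (i) with $N=0$, the curvature of the given solution lies in a single cone
$\hat C(b_0)$. By (A2) it lies in $\hat C(b)$ for all $b_0\le b<b_\infty$, and so in $\CPICone$ by
(ii). Now (A3) and (A4) give the theorem. \qed

\paragraph{Derivation of Theorem \ref{thm:main2}.}
We use two implications proved in \cite{Brendle}.
\begin{enumerate}
    \item[(B1)] A family of cones as in Proposition \ref{prop:family} yields the following
    pinching estimate \cite[\S\S2 and 5]{Brendle}. Let $K\subset\operatorname{int}\CPIC$ be compact
    and $t_0>0$. Then there are $\theta,N>0$, an increasing concave function $f>0$ with
    $f(x)/x\to0$ as $x\to\infty$, and a continuous family $(F_t)_{0\le t\le t_0}$ of closed convex
    $O(n)$-invariant sets, invariant under the Hamilton ODE, such that $K\subset F_0$ and every
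    $R\in F_t$ satisfies
    \begin{gather*}
        R-\theta\,\Scal(R)\,\id\owedge\id\in\CPIC,\qquad
        \Ric(R)_{11}+\Ric(R)_{22}\ge\theta\,\Scal(R)-N,\\
        R+f(\Scal(R))\,\id\owedge\id\in\CPICtwo .
    \end{gather*}
    \item[(B2)] Given this estimate, let $M^n$ be compact, with positive isotropic curvature and no
    nontrivial incompressible $(n-1)$-dimensional space form. Then the Ricci flow with surgery on
    $M$ exists and becomes extinct in finite time, and $M$ is diffeomorphic to a finite connected sum
    of standard quotients of $S^n$ and $S^{n-1}\times\mathbb R$ \cite[\S6 onwards]{Brendle}.
\end{enumerate}
The final theorems of \cite{Brendle} are stated for $n\ge12$, but that hypothesis serves only to
construct the cones. The proofs of (B1) and (B2) apply for all $n\ge5$. This is recorded in
\cite[\S1.5]{Chen}, and \cite{Cho,BT} rely on it in the same way. Applying (B1) and (B2) to
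Proposition \ref{prop:family} proves the theorem. \qed

\section{Proof of Theorem \ref{thm:first}}\label{sec:proof1}

Let $(S,T)$ satisfy (1)--(4) with $S\ne0$. Then $S\in\CPIC$, and we scale so that $\sigma=1$.

\subsection{Conditions (1) and (2)}

Let $z\wedge w\ne0$ be isotropic. By (3), the Hermitian form of $\Ric$ is nonnegative on the span of
$z$ and $w$, so
\[
    (\Ric\owedge\Ric)[z\wedge w]=2\bigl(\Ric(z,\bar z)\Ric(w,\bar w)-|\Ric(z,\bar w)|^2\bigr)\ge0 .
\]
Hence $D[z\wedge w]>0$: the last term of \eqref{eq:D} is positive if $\Rico\ne0$, and the first is
positive if $\Rico=0$. Choose $\varepsilon>0$ with $D-\varepsilon I\in\operatorname{int}\CPIC$, and
set
\[
    \dt T=S^2+\varepsilon I .
\]
This is positive definite, which settles (1). Also $\dt(S-T)=S^\#+D-\varepsilon I$. By Lemma
\ref{lem:wilking}, this is positive on every nonzero isotropic form on which $S-T$ vanishes, which
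settles (2).

\subsection{Condition (3)}

Suppose $\Ric_{11}+\Ric_{22}=0$. The plane of $e_1,e_2$ then minimizes the trace of $\Ric$. So we
may take $e_1,\dots,e_8$ to be an eigenbasis, with eigenvalues $\lambda_1=-x$, $\lambda_2=x\ge0$ and
$\lambda_p\ge x$ for $p\ge3$. Since $\sum_{p\ge3}\lambda_p=1$,
\[
    |\Rico|^2\ge2x^2+\tfrac16-\tfrac18=2x^2+\tfrac1{24}.
\]
Put $u_p=(S-T)_{1p1p}+(S-T)_{2p2p}$ for $p\ge3$. We claim that $\sum_{p\ge3}u_p\lambda_p\ge0$. This
is clear unless some $u_j$ is negative. In that case $u_p\ge-u_j$ for $p\ne j$ by \eqref{eq:four},
so the sum is at least $-u_j(1-2\lambda_j)$, which is nonnegative by \eqref{eq:traces}. Using this
claim, (1) and (4), we get
\[
    (S*\Ric)_{11}+(S*\Ric)_{22}=\sum_{p\ge3}(S_{1p1p}+S_{2p2p})\lambda_p
    \ge x\sum_{p\ge3}(T_{1p1p}+T_{2p2p})\ge x\bigl(5bx-\tfrac{25}4b^2\bigr).
\]
Now \eqref{eq:ric} and $2b\ge48b^2$ give
\begin{align*}
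    \dt(\Ric_{11}+\Ric_{22})
    &\ge10bx^2-\tfrac{25}2b^2x-8bx^2+2b^2\Bigl(\tfrac{15}4\bigl(2x^2+\tfrac1{24}\bigr)+\tfrac3{16}\Bigr)\\
    &\ge b^2\bigl(63x^2-\tfrac{25}2x+\tfrac{11}{16}\bigr).
\end{align*}
This is positive, because the quadratic has discriminant $-17$.

\subsection{Condition (4)}

Suppose $G=0$ in some basis. Then $\Delta:=\Ric_{22}-\Ric_{11}$ is positive, and we use nothing else
about the basis. Put
\[
    \tau=\tfrac12\sum_{p\ge3}(S_{1p1p}+S_{2p2p})=\tfrac12(\Ric_{11}+\Ric_{22})-S_{1212}.
\]
Then $\tau\ge0$ by \eqref{eq:traces}, and $\tau\ge-S_{1212}$ by (3). Define a symmetric matrix $B$
by $B_{kl}=0$ if $k,l\le2$, and $B_{kl}=S_{2k2l}-S_{1k1l}$ otherwise. If $\Pi$ is the orthogonal
projection onto the span of $e_3,\dots,e_8$, then $\langle B,\Pi\rangle=\Delta$.

By the choice of $\dt T$,
\begin{equation}\label{eq:Tdot}
\begin{split}
    \dt\sum_{p\ge3}(T_{1p1p}+T_{2p2p})
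    &\ge2\sum_{p\ge3}\sum_{l=1}^8\bigl((S_{1p1l})^2+(S_{2p2l})^2\bigr)\\
    &=|B|^2+\sum_{p,q\ge3}(S_{1p1q}+S_{2p2q})^2\ \ge\ |B|^2+\tfrac23\tau^2 .
\end{split}
\end{equation}
Next we have
\begin{align*}
    (S*\Ric)_{22}-(S*\Ric)_{11}&=\langle B,\Ric\rangle-S_{1212}\,\Delta
        \le\langle B,\Ric\rangle+\tau\Delta,\\
    (\Ric^2)_{22}-(\Ric^2)_{11}&=(\Ric_{11}+\Ric_{22})\Delta
        +\sum_{p\ge3}\bigl((\Ric_{2p})^2-(\Ric_{1p})^2\bigr)\ge-\tfrac12|\Rico|^2 .
\end{align*}
Put $t=\tau+2a\ge0$. Since $b+3a\le4a$, equation \eqref{eq:ric} gives
\begin{equation}\label{eq:Deltadot}
    \dt\Delta\le2\langle B,\Ric+t\Pi\rangle+2b|\Rico|^2 .
\end{equation}
Combine \eqref{eq:Tdot} with \eqref{eq:Deltadot} and complete the square in $B$. The result is
\[
    \eta^{-2}\,\dt G\ge\frac{2\tau^2}{3\eta^2}-|\Ric+t\Pi|^2-\tfrac45|\Rico|^2+\dt\sigma .
\]
By (3), $|\Ric+t\Pi|^2\le|\Rico|^2+\frac18+2t+6t^2$. So \eqref{eq:scal} absorbs all the terms in
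$|\Rico|^2$. Finally $\eta\le\frac5{48}$ gives $\frac2{3\eta^2}>61$, and $a\le\frac3{64}$. Therefore
\begin{align*}
    \eta^{-2}\,\dt G&\ge61\tau^2+\tfrac18+\tfrac72a-2t-6t^2
    =55\tau^2-(2+24a)\tau+\tfrac18-\tfrac12a-24a^2\\
    &\ge55\tau^2-\tfrac{25}8\tau+\tfrac{25}{512}=5\tau^2+50\bigl(\tau-\tfrac1{32}\bigr)^2>0 .
\end{align*}
All four conditions meet the criterion of Section \ref{sec:overview}. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:proof2}

\subsection{Comparison with the endpoint of the first family}\label{subsec:compare}

Let $0<b\le\frac1{64}$, let $R\in C(\frac1{24})$ be nonzero, and put $S=l_b^{-1}(R)$ and
$S_*=l_{1/24}^{-1}(R)$. Starred quantities refer to $S_*$, which satisfies the hypotheses of Lemma
\ref{lem:defect}. Passing from $S_*$ to $S$ multiplies the trace-free Ricci tensor by $\mu$ and the
scalar curvature by $\nu$, where
\[
    \mu=\frac{5/4}{1+6b},\qquad\nu=\frac{53/32}{1+14a}.
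\]
Hence $S=S_*+\kappa\,\Ric_*\owedge\id+\frac18(\kappa'-\kappa)\,\sigma_*\,\id\owedge\id$, with
\[
    \kappa=\frac{\mu-1}6=\frac{\frac1{24}-b}{1+6b},\qquad
    \kappa'=\frac{\nu-1}{14}=\frac{(\frac1{24}-b)(\frac98+3b)}{1+14a}.
\]
Since $58b+336b^2\le1$, we have $1+14a\le\frac98(1+6b)$. With $b\le\frac1{64}$ this gives
\begin{equation}\label{eq:ratios}
    \mu\ge\tfrac87,\qquad \mu\le\tfrac{45}{53}\,\nu,\qquad \kappa'>\kappa\ge\tfrac1{42}.
\end{equation}
In particular $S\in\operatorname{int}\CPIC$, so \eqref{eq:Z} is strict when $z\wedge w\ne0$ is
isotropic. If $(w,w)\ne0$ we can rescale $w$, so only normalized pairs remain to be considered. For
these, with $\rho=\Ric(z,\bar z)$,
\begin{equation}\label{eq:shift}
    S[z\wedge w]\ge S_*[z\wedge w]+\frac{X_*}{42},\qquad\qquad
    \rho=\mu\rho_*+\frac{\nu-\mu}8\,\sigma_*\ge\mu\rho_*\ge0 .
\end{equation}

\subsection{The boundary calculation}

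Now let $R\in\tilde C(b)$, scaled so that $\sigma=\Scal(S)=1$. By Theorem \ref{thm:first}, it
remains to show that $\dt Z>0$ at a normalized pair where $Z=0$. Write $v=z\wedge w$,
$m=|w|^2\ge1$ and $y=\Ric(w,\bar w)$.

We have $D[v]\ge s^2(\Ric\owedge\Ric)[v]$ by \eqref{eq:D}. From \eqref{eq:ric}, $S*\id=\Ric$ and
$b+3a\ge4b$ we get
\[
    \dt H(z,\bar z)\ge2(S*H)(z,\bar z)+2sb\bigl(\dt\sigma-2|\Ric\,z|^2\bigr).
\]
Furthermore,
\[
    2H(z,\bar z)^2m-(H\owedge H)[v]=-s^2(\Ric\owedge\Ric)[v]+2s^2\rho^2m-4s^2b\,(y-\rho m).
\]
These three relations and Lemma \ref{lem:reaction} give
\begin{equation}\label{eq:Zdot}
    \frac1{4sb}\,\dt Z\ge
    \Bigl(\frac s{2b}\,\rho^2+\tfrac12\dt\sigma-|\Ric\,z|^2\Bigr)-s\,(y-\rho m).
\end{equation}

We first bound the bracket. We have $\frac s{2b}\ge(2b)^{-1/2}\ge\sqrt{32}>5.6$, and
$\frac12\dt\sigma\ge\frac1{80}+\frac9{10}|\Ric|^2$ by \eqref{eq:scal}. Also
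$|\Ric|^2\ge2|\Ric\,z|^2+\frac16(1-2\rho)^2$ and $|\Ric\,z|^2\ge\rho^2$. So the bracket is at least
\begin{equation}\label{eq:good}
    5.6\rho^2+\tfrac1{80}+0.8\rho^2+0.15(1-2\rho)^2\ge7\rho^2-0.6\rho+0.16 .
\end{equation}

The last term of \eqref{eq:Zdot} is controlled by the equation $Z=0$. By \eqref{eq:shift} and the
first bound of Lemma \ref{lem:defect},
\[
    0=Z\ge-\frac{8\rho_*+\sigma_*}{48}+\frac{X_*}{42}+s\rho,
    \qquad\text{that is,}\qquad X_*\le7\rho_*+\tfrac78\sigma_*-42s\rho .
\]
The quantity $y-\rho m$ depends only on the trace-free Ricci tensor, and $\sigma_*=1/\nu$. Hence
\eqref{eq:ratios} and \eqref{eq:shift} give
\begin{equation}\label{eq:badterm}
    y-\rho m=\mu(X_*-2\rho_*m)\le5\mu\rho_*+\frac{7\mu}{8\nu}-42\mu s\rho\le(5-48s)\rho+\tfrac34 .
\end{equation}
Since $s(5-48s)\le\frac{25}{192}$ and $s\le\frac{\sqrt{134}}{64}<0.181$, it follows that
$s(y-\rho m)\le0.14(\rho+1)$. Inserting this and \eqref{eq:good} into \eqref{eq:Zdot}, we find
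\[
    \frac1{4sb}\,\dt Z\ge7\rho^2-0.74\rho+0.02 .
\]
This is positive, because $0.74^2=0.5476<0.56$. \qed

\section{Proof of Theorem \ref{thm:gluing}}\label{sec:proof3}

Let $b=\frac1{64}$ and let $R\in C(\frac1{24})$ be nonzero. By Subsection \ref{subsec:compare}, we
need only check \eqref{eq:Z} at normalized pairs. There \eqref{eq:shift} and the second bound of
Lemma \ref{lem:defect} give
\[
    S[z\wedge w]\ge-\frac{16\rho_*+\sigma_*}{84}.
\]
On the other hand $\nu\ge\frac{53}{45}\mu$ and $s\mu=\frac{\sqrt{134}}{56}>\frac{17}{84}$, so
\[
    H(z,\bar z)=s\Bigl(\mu\rho_*+\frac{\nu-\mu}8\,\sigma_*+\frac\nu{32}\,\sigma_*\Bigr)
    \ge s\mu\Bigl(\rho_*+\frac{17}{288}\,\sigma_*\Bigr)\ge\frac{17\rho_*+\sigma_*}{84}.
\]
Thus $Z\ge0$ and $R\in\tilde C(\frac1{64})$. The opposite inclusion is part of Definition
\ref{def:second}. \qed

\end{document}
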